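\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\Ds}{\mathbb D^{*}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\SQS}{\mathrm{SQS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Faber}{\mathcal F}
\newcommand{\Cauchy}{\mathcal C}
\newcommand{\Bplus}{\mathcal B_{+}}

\title[Level curves and chord-arc weldings]
{Level curves and the welding characterization of chord-arc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

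\begin{document}

\begin{abstract}
Let $\Gamma$ be a Jordan curve with strongly quasisymmetric welding $h$, and let $A_h$ be the analytic projection of composition with $h$. T.~Liu recently proved that $A_h$ is invertible on BMOA exactly when $\Gamma$ is chord-arc, and that a lower bound for the operator already forces the chord-arc condition. We give a short proof. The operator is tested on Cauchy integrals over the exterior level curves of $\Gamma$, where it can be computed by cancelling one pole. The derivative of a test function at one point then gives rectifiability and the chord-arc inequality together. The same estimate yields Liu's Fredholm and Faber characterizations.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Write $\D$ for the unit disk, $\T$ for its boundary, and $\Ds=\overline\C\setminus\overline\D$. A Jordan curve $\Gamma\subset\C$ divides the sphere into a bounded domain $\Omega_+$ and a domain $\Omega_-$ containing $\infty$. Fix conformal maps $g:\D\to\Omega_+$ and $f:\Ds\to\Omega_-$ with $f(\infty)=\infty$, and extend them homeomorphically to the closures. The \emph{conformal welding} of $\Gamma$ is the circle homeomorphism
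\[
 h=f^{-1}\circ g\big|_{\T}.
\]
Quasisymmetric weldings correspond to quasicircles \cite{Ahlfors}, and one would like a similar description of \emph{chord-arc curves}. These are the rectifiable Jordan curves on which any two points $a,b$ are joined by a subarc of length at most $M|a-b|$, for a fixed $M$. The welding of such a curve belongs to the group $\SQS(\T)$ of \emph{strongly quasisymmetric} homeomorphisms, that is, it is absolutely continuous and $|h'|$ is an $A_\infty$ weight. However, examples of Semmes \cite{Semmes} and Bishop \cite{Bishop} show that $h\in\SQS(\T)$ does not even imply rectifiability.

The missing condition can be expressed by an operator. Let $\Bplus$ be the space $\BMOA(\D)$ modulo constants, normed by the boundary BMO seminorm $\|\cdot\|_*$, and let $P_+$ be the Riesz projection onto nonnegative frequencies. For $h\in\SQS(\T)$, composition with $h$ is bounded on BMO by a theorem of Jones \cite{Jones}. Hence
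\[
 A_h\varphi=P_+(\varphi\circ h)
\]
defines a bounded operator on $\Bplus$. The question of its invertibility goes back to Semmes. It was answered by Liu \cite{Liu}, to whom we refer for the history. Our purpose is to give a simpler proof of this answer.

\begin{theorem}[Welding characterization, {\cite[Theorem 1.1]{Liu}}]\label{thm:main}
If $h\in\SQS(\T)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is chord-arc;
\item $A_h$ is an isomorphism of $\Bplus$;
\item $A_{h^{-1}}$ is an isomorphism of $\Bplus$;
\item there is $c>0$ such that $\|A_{h^{-1}}\varphi\|_*\ge c\|\varphi\|_*$ for all $\varphi\in\Bplus$.
\end{enumerate}
\end{theorem}

The main point is (iv)$\Rightarrow$(i), where $\Gamma$ is not known to be rectifiable. We keep Liu's basic idea, which is to solve $A_{h^{-1}}\varphi=P_+u$ for suitable data with $|u|\le1$ and to read off length from $\varphi'$. In \cite{Liu} the solutions are sums of logarithms attached to inscribed polygons, and they are placed in BMOA by a theorem of Girela. A cone estimate gives rectifiability. A second stage, using corkscrew balls, another cone estimate and local Dirichlet integrals, gives the chord-arc inequality.

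We make two changes. First, we use Cauchy integrals over the analytic curves $f(r\T)$, $r>1$. They are holomorphic across $\Gamma$, so there are no boundary values or jumps to study. The action of $A_{h^{-1}}$ on them follows from the classical generating function of the Faber polynomials \cite[Chapter 3]{PommerenkeUnivalent}. (For rectifiable curves, Cauchy integrals over $\Gamma$ itself and the corresponding identity appear in \cite[Section 6]{Liu}.) Second, we choose the point $w$ at which the derivative is evaluated \emph{before} choosing $u$. The argument of $u$ can then remove all cancellation, and the derivative becomes an integral of $|d\xi|/|\xi-w|^2$. No cones, energy estimates or separate proof of rectifiability are needed. This integral is familiar from Meyer's criterion for Ahlfors regularity \cite[Proposition 1]{David}, which underlies other characterizations of chord-arc curves \cite{BrunaGonzalez,LiuShenYang,WeiZinsmeister}. We do not use the criterion itself.

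For (i)$\Rightarrow$(iii), the paper \cite{Liu} quotes the BMO jump decomposition of Liu and Shen (see \cite{LiuShen}, and also \cite{Matsuzaki}), which they derived from David's theorem on the Cauchy integral. We also rely on David's theorem, but only in its $L^2$ form. Since $\BMOA=P_+L^\infty$, it is enough to treat bounded data, and we do this directly. No result of \cite{Liu} or \cite{LiuShen} is assumed.

The other two theorems of \cite{Liu} follow with little extra work.

\begin{theorem}[Fredholm version, {\cite[Theorem 1.2]{Liu}}]\label{thm:fredholm}
Let $h\in\SQS(\T)$. If $A_h$ or $A_{h^{-1}}$ has closed range and finite-dimensional kernel, then $\Gamma$ is chord-arc. In particular, each of these operators is Fredholm if and only if $\Gamma$ is chord-arc.
\end{theorem}

When $\Gamma$ is rectifiable, the Faber operator is given by the $H^1$--BMO pairing
\[
 \Faber\varphi(w)=\frac1{2\pi i}\int_\T\frac{f'(\zeta)\varphi(\zeta)}{f(\zeta)-w}\,d\zeta,
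 \qquad w\in\Omega_+.
\]
We transfer it to the disk by setting $T\varphi=(\Faber\varphi)\circ g$.

\begin{theorem}[Faber version, {\cite[Theorem 1.3]{Liu}}]\label{thm:faber}
Let $\Gamma$ be a rectifiable quasicircle. If $T$ is bounded on $\Bplus$, then $\Gamma$ is chord-arc. Conversely, if $\Gamma$ is chord-arc, then $h\in\SQS(\T)$ and $T=(A_{h^{-1}})^{-1}$ is an isomorphism of $\Bplus$.
\end{theorem}

Section~\ref{sec:preliminaries} collects standard facts, and Section~\ref{sec:direct} proves invertibility for chord-arc curves. Section~\ref{sec:converse}, whose estimates are independent of Section~\ref{sec:direct}, contains the converse and its Fredholm version. Section~\ref{sec:faber} deals with the Faber operator.

We write $X\lesssim Y$ when $X\le CY$ for a constant $C$ depending at most on $\Gamma$, $f$ and $g$. We also put $\delta(w)=\dist(w,\Gamma)$, and $B(a,t)$ is the open disk of center $a$ and radius $t$.

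\section{Preliminaries}\label{sec:preliminaries}

\subsection{BMO and BMOA}
The space $H^p(\Ds)$ consists of the functions $\psi$ with $\psi(1/z)\in H^p(\D)$, and $H^p_0(\Ds)$ is the subspace where $\psi(\infty)=0$. Thus the kernel of $P_+$ in $L^2(\T)$ is $H^2_0(\Ds)$.

We use the following facts from \cite[Chapter VI]{Garnett}. Functions in BMO belong to $L^q$ for every $q<\infty$. The projection $P_+$ is bounded on BMO and maps $L^\infty(\T)$ onto $\BMOA(\D)$. Finally, $(1-|z|^2)|\varphi'(z)|\le C\|\varphi\|_*$ for $\varphi\in\BMOA(\D)$ and $z\in\D$.

The Schwarz--Pick lemma, applied to $g^{-1}$ on $B(w,\delta(w))$, gives $\delta(w)\le(1-|z|^2)|g'(z)|$ for $w=g(z)$. Hence
\begin{equation}\label{eq:bloch}
 \delta(w)|F'(w)|\le C\|F\circ g\|_*,\qquad w\in\Omega_+,
\end{equation}
whenever $F\circ g\in\BMOA(\D)$.

\subsection{Quasicircles and reflection}\label{sec:reflection}
If $h\in\SQS(\T)$, then $h$ is quasisymmetric, so $\Gamma$ is a quasicircle. For any quasicircle, $f$ extends to a quasiconformal homeomorphism of $\C$, still called $f$, with $f(\D)=\Omega_+$ \cite{Ahlfors}. Quasiconformal homeomorphisms of $\C$ are quasisymmetric \cite[Chapter 3]{AIM}. In particular, there is $H\ge1$ such that, for $z,z_1,z_2\in\C$,
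\begin{equation}\label{eq:qs}
 |z-z_1|\le3|z-z_2|\quad\Longrightarrow\quad
 |f(z)-f(z_1)|\le H|f(z)-f(z_2)|.
\end{equation}

The roles of $h$ and $h^{-1}$ are exchanged by a reflection. Put $j(w)=1/\overline{(w-g(0))}$. The curve $j(\Gamma)$ has interior conformal map $j(f(1/\bar z))$ and exterior conformal map $j(g(1/\bar z))$, so its welding is $h^{-1}$. Since $j$ is bi-Lipschitz on $\Gamma$, the curve $j(\Gamma)$ is chord-arc if and only if $\Gamma$ is. It therefore suffices to prove Theorems~\ref{thm:main} and~\ref{thm:fredholm} for the operator
\[
 A=A_{h^{-1}}.
\]
As $g\circ h^{-1}=f$ on $\T$, this operator acts by
\begin{equation}\label{eq:action}
 A(F\circ g)=P_+\bigl(F\circ f|_\T\bigr).
\end{equation}

\section{Invertibility for chord-arc curves}\label{sec:direct}

In this section $\Gamma$ is a positively oriented chord-arc curve. Then $\length(\Gamma\cap B(a,t))\lesssim t$ for $a\in\Gamma$ and $t>0$. Let $\BMO(\Gamma)$ be defined by mean oscillation over subarcs with respect to arclength. The Smirnov class $E^2(\Omega_+)$ consists of the holomorphic $F$ with $(F\circ g)\sqrt{g'}\in H^2(\D)$, and $E^2(\Omega_-)$ is defined in the same way using $f$ and $H^2(\Ds)$. Such functions have boundary values in $L^2(\Gamma)$, which correspond under $g$ and $f$ to boundary values on $\T$ \cite[Chapter 10]{Duren}. We need two classical theorems.

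\smallskip
\noindent\emph{Lavrentiev's theorem} (see \cite{JerisonKenig} and \cite[Chapter 7]{Pommerenke}). The derivatives $g'\in H^1(\D)$ and $f'\in H^1(\Ds)$ are outer functions, and $|g'|,|f'|\in A_\infty(\T)$.

\smallskip
By the reverse H\"older inequality, $g'$ and $f'$ then lie in $H^p$ for some $p>1$. Moreover, if $\sigma:\T\to\Gamma$ is a positively oriented parametrization of constant speed, then $\sigma^{-1}\circ g$ and $\sigma^{-1}\circ f$ belong to $\SQS(\T)$. Hence $h\in\SQS(\T)$, and Jones's theorem gives
\begin{equation}\label{eq:transfer}
 V\in\BMO(\Gamma)\quad\Longrightarrow\quad V\circ g,\ V\circ f\in\BMO(\T).
\end{equation}

\smallskip
\noindent\emph{David's theorem} \cite{David}. Every $U\in L^2(\Gamma)$ can be written uniquely as $U=F-G$ with $F\in E^2(\Omega_+)$, $G\in E^2(\Omega_-)$ and $G(\infty)=0$. The functions $F$ and $G$ are the restrictions of
\[
 \Cauchy U(w)=\frac1{2\pi i}\int_\Gamma\frac{U(\xi)}{\xi-w}\,d\xi,
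\]
and $\|F\|_{L^2(\Gamma)}\lesssim\|U\|_{L^2(\Gamma)}$.

\begin{proposition}\label{prop:direct}
If $\Gamma$ is chord-arc, then $A$ is an isomorphism of $\Bplus$, and
\begin{equation}\label{eq:inverse}
 A^{-1}P_+u=\Cauchy(u\circ f^{-1})\circ g,\qquad u\in L^\infty(\T).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Injectivity.} Let $A\varphi=0$. After subtracting a constant from $\varphi$, we have $\psi=\varphi\circ h^{-1}\in H^2_0(\Ds)$. Both $\varphi$ and $\psi$ have BMO boundary values, so they belong to $H^q$ for all $q<\infty$. By H\"older's inequality, $\varphi\circ g^{-1}\in E^2(\Omega_+)$ and $\psi\circ f^{-1}\in E^2(\Omega_-)$. These two functions agree on $\Gamma$, so they vanish by the uniqueness in David's theorem.

\emph{Surjectivity.} Let $|u|\le1$, and decompose $U=u\circ f^{-1}=F-G$ by David's theorem. The usual Calder\'on--Zygmund splitting shows that $F\in\BMO(\Gamma)$. Indeed, let $E\subset\Gamma$ be an arc with length $\ell$ and midpoint $a$, so that $E\subset B(a,\ell)$. Put $U_1=U\chi_{B(a,2\ell)}$ and $U_2=U-U_1$. The interior boundary values of $\Cauchy U_1$ have squared $L^2$ norm $\lesssim\ell$. On $B(a,\ell)$ the function $\Cauchy U_2$ is holomorphic, and summation over dyadic annuli gives
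\[
 |(\Cauchy U_2)'|\lesssim\int_{\Gamma\setminus B(a,2\ell)}\frac{|d\xi|}{|\xi-a|^2}\lesssim\frac1\ell .
\]
Thus $\int_E|F-\Cauchy U_2(a)|^2\,|d\xi|\lesssim\ell$, as required. It follows that $G=F-U\in\BMO(\Gamma)$ as well.

By \eqref{eq:transfer}, $F\circ g$ and $G\circ f$ have boundary values in $\BMO(\T)$. Each is an $H^2$ function divided by an outer function, so each lies in $H^2$ by Smirnov's theorem \cite[Theorem 2.11]{Duren}. Hence $F\circ g\in\BMOA(\D)$ and $G\circ f\in H^2_0(\Ds)$. Applying $P_+$ to $F\circ f-G\circ f=u$ and using \eqref{eq:action}, we obtain $A(F\circ g)=P_+u$. Since $P_+L^\infty=\BMOA(\D)$, the operator $A$ is onto. Its inverse is bounded by the open mapping theorem.
\end{proof}

\section{Level curves and the chord-arc estimate}\label{sec:converse}

\subsection{The test functions}
We no longer assume that $\Gamma$ is rectifiable. For $r>1$ and a measurable function $u$ on $\T$ with $|u|\le1$, put
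\begin{equation}\label{eq:test}
 F_{r,u}(w)=\frac1{2\pi i}\int_{|\zeta|=r}
 \frac{f'(\zeta)\,u(\zeta/r)}{f(\zeta)-w}\,d\zeta .
\end{equation}
This function is holomorphic in a neighborhood of $\overline{\Omega_+}$. Therefore
\[
 \varphi_{r,u}=F_{r,u}\circ g
\]
is bounded and holomorphic in $\D$, and in particular belongs to BMOA.

\begin{lemma}[Image of a test function]\label{lem:image}
If $h\in\SQS(\T)$, then $\|A\varphi_{r,u}\|_*\le C$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $\zeta$ with $|\zeta|=r$. Since $f$ is univalent, the function
\[
 z\longmapsto\frac{f'(\zeta)}{f(\zeta)-f(z)}-\frac1{\zeta-z}
\]
is holomorphic in $\Ds$: the poles at $z=\zeta$ cancel. It vanishes at $\infty$ and is continuous up to $\T$, so $P_+$ annihilates it. On the other hand, $P_+$ fixes $z\mapsto1/(\zeta-z)$. By \eqref{eq:action} and Fubini's theorem, applied to each Fourier coefficient,
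\[
 A\varphi_{r,u}(z)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{u(\zeta/r)}{\zeta-z}\,d\zeta
 =\sum_{n\ge0}\widehat u(n)r^{-n}z^n=P_+u_r(z).
\]
Here $u_r(z)$, $z\in\T$, is the Poisson integral of $u$ at the point $z/r$. As $|u_r|\le1$ and $P_+$ is bounded on BMO, the lemma follows.
\end{proof}

\subsection{The length estimate}

\begin{lemma}[Length of a level arc]\label{lem:length}
Let $\Gamma$ be a quasicircle, and let $I\subset\T$ be a closed arc with endpoints $x\ne y$ and length at most $\pi$. For every $r>1$ close enough to $1$ there is $u$ with $|u|\le\chi_I$ such that
\begin{equation}\label{eq:length}
 \length f(rI)\le CH^4\,|f(x)-f(y)|\,\|\varphi_{r,u}\|_* ,
\end{equation}
where $C$ is absolute and $H$ is the constant in \eqref{eq:qs}.
\end{lemma}

\begin{proof}
Put $t=|x-y|/2$, $z=(1-t)x\in\D$ and $w=f(z)\in\Omega_+$. We have $|z-x|=t\le|z-\zeta|$ for $\zeta\in\T$, and $|z-\zeta|\le3t$ for $\zeta\in I$. Also $|x-z|\le|x-y|$. With $\rho=|w-f(x)|$, three applications of \eqref{eq:qs} give
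\[
 \rho\le H\delta(w),\qquad
 \max_{\zeta\in I}|f(\zeta)-w|\le H\rho,\qquad
 \rho\le H|f(x)-f(y)|.
\]
By uniform continuity of $f$ near $\T$, it follows that for $r$ close to $1$,
\begin{equation}\label{eq:point}
 |f(\zeta)-w|^2\le2H^2\rho^2\le2H^4\,\delta(w)\,|f(x)-f(y)|,\qquad\zeta\in rI.
\end{equation}

Let $u=0$ off $I$. On $I$ choose $u$ unimodular, so that the differential $u(\zeta/r)f'(\zeta)(f(\zeta)-w)^{-2}\,d\zeta$ is positive along $rI$. Differentiating \eqref{eq:test} and using \eqref{eq:point}, we get
\[
 2\pi|F_{r,u}'(w)|=\int_{rI}\frac{|f'(\zeta)|\,|d\zeta|}{|f(\zeta)-w|^2}
 \ge\frac{\length f(rI)}{2H^4\,\delta(w)\,|f(x)-f(y)|}.
\]
Now apply \eqref{eq:bloch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:direct} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. Assume (iv). Then $\|\varphi_{r,u}\|_*\le C/c$ by Lemma~\ref{lem:image}. Length is lower semicontinuous under uniform convergence of paths, so Lemma~\ref{lem:length} yields
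\[
 \length f(I)\le\liminf_{r\downarrow1}\length f(rI)
 \le\frac{CH^4}{c}\,|f(x)-f(y)|
\]
for every arc $I$ of length at most $\pi$ with endpoints $x,y$. For two complementary semicircles this says that $\Gamma$ is rectifiable, and for general $x,y$ it is the chord-arc inequality. Thus (i), (iii) and (iv) are equivalent. Finally, (i)$\Leftrightarrow$(ii) is the equivalence (i)$\Leftrightarrow$(iii) for the reflected curve of Section~\ref{sec:reflection}.
\end{proof}

\subsection{The Fredholm version}
A finite-dimensional kernel only adds an error term, which can be absorbed on short arcs.

\begin{proof}[Proof of Theorem~\ref{thm:fredholm}]
By reflection, we may suppose that $A$ has closed range and finite-dimensional kernel $N$. The quantity $q(\varphi)=\max_{|z|\le1/2}|\varphi'(z)|$ is a norm on $\Bplus$, and $q(\varphi)\lesssim\|\varphi\|_*$. Given $\varphi$, closedness of the range provides $k\in N$ with $\|\varphi-k\|_*\lesssim\|A\varphi\|_*$. Since all norms on $N$ are equivalent, $\|k\|_*\lesssim q(k)\lesssim q(\varphi)+\|\varphi-k\|_*$. Hence
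\begin{equation}\label{eq:apriori}
 \|\varphi\|_*\lesssim\|A\varphi\|_*+q(\varphi),\qquad\varphi\in\Bplus.
\end{equation}

Take $I$, $r$ and $u$ as in Lemma~\ref{lem:length}, and put $L_r=\length f(rI)<\infty$. The set $g(\{|z|\le1/2\})$ has positive distance from $\Omega_-$, so \eqref{eq:test} gives $q(\varphi_{r,u})\lesssim L_r$. Combining this with \eqref{eq:length}, \eqref{eq:apriori} and Lemma~\ref{lem:image}, we find
\[
 L_r\le C_1|f(x)-f(y)|\,(1+L_r),
\]
where $C_1$ is independent of $I$ and $r$. If $|f(x)-f(y)|\le1/(2C_1)$, we absorb the last term and let $r\downarrow1$ to obtain
\[
 \length f(I)\le2C_1|f(x)-f(y)|.
\]
Finitely many such arcs cover $\T$, so $\Gamma$ is rectifiable. For the remaining pairs $x,y$, the chord-arc inequality holds with constant $2C_1\length\Gamma$. The last assertion of the theorem now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{The Faber operator}\label{sec:faber}

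On a rectifiable curve the test functions also make sense for $r=1$, and they are then Faber transforms.

\begin{proof}[Proof of Theorem~\ref{thm:faber}]
Since $\Gamma$ is rectifiable, $f|_\T$ is absolutely continuous and $f'/(f-w)\in H^1_0(\Ds)$ for $w\in\Omega_+$. If $|u|\le1$, the BMO function $u-P_+u$ has only negative frequencies, so its pairing with $f'(\zeta)(f(\zeta)-w)^{-1}d\zeta$ is zero. Therefore
\begin{equation}\label{eq:faber}
 TP_+u=\varphi_{1,u}=\Cauchy(u\circ f^{-1})\circ g .
\end{equation}
If $T$ is bounded, then $\|\varphi_{1,u}\|_*\le C\|T\|$. The proof of Lemma~\ref{lem:length} applies unchanged with $r=1$ and gives $\length f(I)\le CH^4\|T\|\,|f(x)-f(y)|$. Thus $\Gamma$ is chord-arc.

Conversely, let $\Gamma$ be chord-arc. We saw in Section~\ref{sec:direct} that $h\in\SQS(\T)$ and that $A$ is an isomorphism. By \eqref{eq:inverse} and \eqref{eq:faber}, the operators $T$ and $A^{-1}$ agree on $P_+L^\infty$, which is all of $\BMOA(\D)$.
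\end{proof}

\end{document}
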